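# Completeness of focalisation for probabilistic effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarised calculi are meta-languages for effects, and their equations are those common to all effects. For a particular effect, one wants to know which further equations hold and whether a few of them generate the rest. We answer this question for finite probabilistic choice. The calculus has all higher types, binary sums, and an effect modality $\lozenge$ interpreted by a relative monad. It is non-linear and has no empty type.

When the language has a fair coin, three laws are complete: computations commute, unused computations can be discarded, and the coin is symmetric. Without the coin, the first two laws, which are those of Markov categories, are incomplete. We show that one further equation, about sampling twice from a sum type, completes them. Adding a fair coin is therefore not conservative. In both languages equality is decidable.

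The proof attaches to each focused term a polynomial whose monomials are diagrams of calls. Terms with the same polynomial are provably equal, because the new equation lets us apply a symmetry of an experiment to only part of its outcomes. Terms with different polynomials are separated in a model with algebraically independent probabilities.

## 1 From polarised calculi to the laws of probabilistic choice

This paper concerns the completeness of polarised calculi with respect to concrete models of effects. Such calculi descend from focusing (Andreoli 1992) and from polarised classical logic (Girard 1991; Danos, Joinet and Schellinx 1997). They are interpreted in the adjunctions ${\uparrow}\dashv{\downarrow}$ of call-by-push-value (Levy 2004; Curien, Fiore and Munch-Maccagnoni 2016). Mangel, Melliès and Munch-Maccagnoni (2026b) obtain completeness for an effect modality $\lozenge$ by reading it as a monad relative to $\uparrow$ (Altenkirch, Chapman and Uustalu 2015; Jiang, Xue and New 2025).

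That completeness is with respect to all models at once. To reason about one effect, we need completeness for its standard model. When there is no effect, the answer is classical: $\beta\eta$-conversion is complete for sets (Friedman 1975; Statman 1982), even with sums (Dougherty and Subrahmanyam 2000; Scherer 2017).

We prove the corresponding theorem for finite probability, the effect used by Mangel, Melliès and Munch-Maccagnoni (2026a) to illustrate non-associativity. Two laws are traditionally attached to it: commutativity and discardability (Führmann 2002; Kock 2012; Staton 2017). They underlie Markov categories (Fritz 2020) and their distributive variant (Ackerman et al. 2024). We determine exactly what has to be added to them.

### 1.1 The calculus $\mathbf{LJ}_p^\lozenge$: a polarised meta-language for effects

We use the polarised calculus with all structural rules and with $\lozenge$, but without $\mathbf 0$. We write it in call-by-push-value notation, with explicit shifts:

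$$P,Q ::= X\mid 1\mid P\times Q\mid P+Q\mid{\downarrow}N\qquad\quad N ::= Y\mid{\uparrow}P\mid\lozenge P\mid P\to N\mid N\mathbin{\&}N'\mid\top$$

Values have positive types $P$ and computations have negative types $N$. The connectives $1,\times,+,{\downarrow},\to,\&,\top$ have their usual term formers, and pattern matching is allowed in values as well as in computations. For $V:P$ we have $\mathsf{return}\,V:{\uparrow}P$ and $\mathsf{pure}\,V:\lozenge P$. There are two forms of sequencing:

- $x\leftarrow t;\,u$, where $t:{\uparrow}P$ and $u$ has any negative type;
- $x\Leftarrow t;\,u$, where $t:\lozenge P$ and $u:\lozenge Q$.

The **basic equations** are the $\beta$ and $\eta$ laws of $1,\times,+,{\downarrow},\to,\&,\top$, the three monad laws for each form of sequencing, and

$$E[x\leftarrow t;\,u]=x\leftarrow t;\,E[u]$$

where $E$ is $[\,]\,V$, $\pi_i[\,]$ or $(y\Leftarrow[\,];\,v)$.

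The **calculus with a coin** has in addition a constant $\mathsf{flip}:{\uparrow}(1+1)$. We write $t\oplus u$ for the computation that flips the coin and continues as $t$ or as $u$.

### 1.2 Call-by-push-value models of finite probability

Let $\mathcal D$ be the monad of finitely supported probability distributions on sets, and write $\delta_a$ for a Dirac distribution. Its algebras are the convex sets.

**Definition 1.** A **probabilistic model** is given by the adjunction ${\uparrow}\dashv{\downarrow}$ between sets and convex sets, together with:

- a set for each atom $X$ and a convex set for each atom $Y$;
- a monad $\lozenge$ relative to $\uparrow$, that is, convex sets $\lozenge A$, functions $A\to\lozenge A$, and an affine extension $\lozenge A\to\lozenge B$ of each function $A\to\lozenge B$, satisfying the monad laws.

The coin denotes the uniform distribution. We write $t\approx u$ when $t$ and $u$ have the same interpretation in every probabilistic model.

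**Example 2.** Each convex set $R$ gives a relative continuation monad $\lozenge A=(A\to R)\to R$, with the pointwise convex structure.

Terms may be open, and a variable of type ${\downarrow}(P\to{\uparrow}Q)$ stands for an arbitrary probabilistic procedure. So $\approx$ expresses the laws of probability that are valid for unknown procedures of every order.

### 1.3 The completeness theorem

For $x,y:P+Q$, let $\mathsf{pick}(x,y)$ be the value equal to $x$ if $x$ and $y$ lie in the same summand, and to $y$ otherwise. We consider the following laws.

$$\begin{array}{lrcll}
\text{(Com)} & x\leftarrow t;\ y\leftarrow u;\ v &=& y\leftarrow u;\ x\leftarrow t;\ v & (x\notin u,\ y\notin t)\\
\text{(Dis)} & x\leftarrow t;\ v &=& v & (x\notin v)\\
\text{(Fair)} & t\oplus u &=& u\oplus t & \\
\text{(Pick)} & x\leftarrow t;\ y\leftarrow t;\ \mathsf{return}\,\mathsf{pick}(x,y) &=& t & (t:{\uparrow}(P+Q))
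\end{array}$$

All four hold in probabilistic models. For (Pick), if $\mu$ is the law of $t$, then the left-hand side returns $a\in P$ with probability $\mu(a)\mu(P)+\mu(Q)\mu(a)=\mu(a)$, and similarly for $Q$.

**Theorem 3.** *Let $t,u$ be computations with the same context and type.*

1. *In the calculus with a coin, $t\approx u$ if and only if $t=u$ follows from the basic equations, (Com), (Dis) and (Fair).*
2. *In the calculus without a coin, $t\approx u$ if and only if $t=u$ follows from the basic equations, (Com), (Dis) and (Pick). The last law cannot be omitted in general. It can be omitted when the context and the type contain no sum.*
3. *The relation $\approx$ is decidable. If $t\not\approx u$, they are separated in a model where the positive atoms are finite sets and $\lozenge$ is a continuation monad.*

In particular, no law specific to $\lozenge$ is needed.

### 1.4 An explanation of (Pick) from its algebraic origins

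Suppose that all variables have types ${\downarrow}{\uparrow}(1+\dots+1)$. Terms are then trees of operations, and (Com) and (Dis) say that these operations are entropic and idempotent. Algebras of this kind are called *modes*.

For a binary operation, these laws give all the identities of weighted averages (Ježek and Kepka 1983). Stronkowski (2006) and Stanovský (2009) showed that, in arity three, they fail to imply the identities of Szendrei (1981). Stronkowski (2009) proved that Szendrei's identities characterise the modes that embed in semimodules over commutative semirings. The incompleteness in Theorem 3 is the phenomenon found by these authors, and (Pick) is a typed relative of Szendrei's identities.

Our contribution is completeness when calls take arguments, return data used by later calls, and receive or return functions. For instance, after

$$x\leftarrow\mathit{new};\ y\leftarrow\mathit{new};\ a\leftarrow\mathit{edge}(x,y);\ b\leftarrow\mathit{edge}(y,x)$$

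one may exchange $x$ and $y$ on the event that $a$ and $b$ are both true. Here the condition depends on later calls that involve both samples. The theorem says that the one law (Pick) accounts for all such equations, however deeply the calls are nested.

In another direction, Piedeleu et al. (2025) and Bonchi and Cioffo (2026) give complete axiomatisations for first-order Boolean programs built from given probabilistic primitives. We know of no earlier result of this kind for unknown procedures at higher types.

Our separating model combines reification and reflection (Berger and Schwichtenberg 1991) with generic coefficients, as used by Hasegawa, Hofmann and Plotkin (2008). Its leading-monomial argument is inspired by the independence of graph homomorphism counts (Erdős, Lovász and Spencer 1979).

## 2 (Pick): sums and partial projections

We write $\simeq$ for the congruence generated by the basic equations, (Com), (Dis), (Pick) and, when there is a coin, (Fair). It is sound: $t\simeq u$ implies $t\approx u$.

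### 2.1 Partial projections are jointly monic

For $m:{\uparrow}(P+Q)$, let $m^1:{\uparrow}(P+1)$ and $m^2:{\uparrow}(1+Q)$ be obtained by forgetting the content of one summand. The next property is familiar from effectus theory (Cho et al. 2015). Here it follows from an equation.

**Proposition 4.** *If $m^1\simeq n^1$ and $m^2\simeq n^2$, then $m\simeq n$.*

*Proof.* Put $K=\mathsf{return}\,\mathsf{pick}(x,y)$. Once the summand of $x$ is fixed, $K$ ignores the content of $y$ in that same summand. So in each case of a case analysis on $x$, the computation $y\leftarrow m;\,K$ uses $m$ only through $m^1$ or only through $m^2$. Hence

$$y\leftarrow m;\,K\ \simeq\ y\leftarrow n;\,K.$$

Similarly, once the summand of $y$ is fixed, $K$ ignores the content of $x$ in the other summand. Hence $x\leftarrow m;\,K\simeq x\leftarrow n;\,K$. Using (Pick) at both ends and (Com) in between,

$$\begin{aligned}
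m&\simeq x\leftarrow m;\,y\leftarrow m;\,K\simeq x\leftarrow m;\,y\leftarrow n;\,K\\
&\simeq y\leftarrow n;\,x\leftarrow m;\,K\simeq y\leftarrow n;\,x\leftarrow n;\,K\simeq n.\qquad\square
\end{aligned}$$

### 2.2 A fair coin is not conservative

**Proposition 5.** *The law (Pick) follows from (Com), (Dis) and (Fair).*

*Proof.* For a computation $K(x,y)$, put $\bar K=x\leftarrow t;\,y\leftarrow t;\,K(x,y)$. By (Com), exchanging the arguments of $K$ does not change $\bar K$. Moving the coin to the front by (Com), and then removing it by (Dis), we get

$$x\leftarrow t;\ y\leftarrow t;\ \big(K(x,y)\oplus K(y,x)\big)\ =\ \bar K\oplus\bar K\ =\ \bar K.$$

Take $K=\mathsf{return}\,\mathsf{pick}(x,y)$. Case analysis and (Fair) give $K(x,y)\oplus K(y,x)=\mathsf{return}\,x\oplus\mathsf{return}\,y$. The same holds for $K=\mathsf{return}\,x$. So these two choices give the same $\bar K$, and the second gives $t$ by (Dis). $\square$

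**Proposition 6.** *Without a coin, (Pick) does not follow from (Com) and (Dis).*

*Proof.* Let $TZ$ be the set of pairs $(z,E)$, where $z\in Z$ and $E\subseteq Z\times Z$ is finite and contains $(z,z)$. The unit is $z\mapsto(z,\{(z,z)\})$. For a function $k(z)=(k_0z,E_z)$, define

$$k^*(z,E)=\big(k_0z,\ E_z\cup(k_0\times k_0)(E)\big).$$

The unit laws are immediate. For $l(w)=(l_0w,F_w)$, both sides of the associativity law send $(z,E)$ to

$$\big(l_0k_0z,\ F_{k_0z}\cup(l_0\times l_0)(E_z)\cup(l_0k_0\times l_0k_0)(E)\big).$$

So $T$ is a monad on sets. It satisfies (Dis), since $T1$ is a singleton. It satisfies (Com), since pairing $(z,E)$ with $(w,F)$ in either order gives the point $(z,w)$ with the set

$$\{((z',w),(z'',w)):(z',z'')\in E\}\ \cup\ \{((z,w'),(z,w'')):(w',w'')\in F\}.$$

Its algebras therefore model the calculus, with $\lozenge={\uparrow}$.

Now take $P=\{a,a'\}$, $Q=\{b\}$ and $t=(a,\{(a,a),(a',b)\})$. The left-hand side of (Pick) evaluates to $(a,\{(a,a),(a',a),(a,b)\})$, which differs from $t$. $\square$

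## 3 Focused terms and their expansions

### 3.1 Prelude: focused normal forms

Distributivity and currying bring types into the following form, where a list $\Theta$ stands for a product and $\Theta\Rightarrow C$ for ${\downarrow}(\Theta\to C)$:

$$L::=X\mid\Theta\Rightarrow C\qquad\Theta::=(L_1,\dots,L_n)\qquad C::=Y\mid{\uparrow}\textstyle\sum_{i=1}^k\Theta_i\mid\lozenge\sum_{i=1}^k\Theta_i$$

Here $n\ge0$, and $k\ge1$ because there is no empty type. Each positive type is isomorphic to a sum of lists, and each negative type to a product of types $\Theta\to C$. By the $\eta$ laws, any equation is thus equivalent, both provably and in every model, to finitely many equations in contexts of types $L$ and at result types $C$. We only consider these from now on.

**Focused values** are variables of atomic type and thunked abstractions $\lambda\vec x.c$. **Focused commands** are given by

$$c\ ::=\ f(\vec v)\{\vec y_i.\,c_i\}_{i\le k}\ \mid\ c\oplus c'\ \mid\ e\qquad\qquad e\ ::=\ \mathsf{ret}_i(\vec v)\ \mid\ f(\vec v)\ \mid\ f(\vec v)\langle w_1,\dots,w_k\rangle$$

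where $f$ is a variable and the $v$ and $w$ are focused values.

The first form is a **call**. It runs $f:\Theta\Rightarrow{\uparrow}\sum_i\Theta_i$, and continues as $c_i$ if the result is $\iota_i\vec y_i$. The three **ends** $e$ are, respectively:

- $\mathsf{return}\,\iota_i\vec v$ or $\mathsf{pure}\,\iota_i\vec v$;
- an application with result type $Y$;
- at a type $\lozenge P$, an application of $f:\Theta\Rightarrow\lozenge\sum_i\Theta_i$, followed through $\Leftarrow$ by the continuations $w_i:\Theta_i\Rightarrow\lozenge P$.

Thus a command is a finite tree of calls and flips, and each end is a symbol followed by a list of values.

**Proposition 7** (Focusing). *Every computation of type $C$, in a context of types $L$, is equal to a focused command by the basic equations.*

This is standard, and a proof is recalled in Appendix A. We define **depth** as follows. A variable has depth $0$. A command has the greatest depth of the values in its calls and ends, or $0$ if there are none. The depth of $\lambda\vec x.c$ is one more than that of $c$.

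### 3.2 Diagrams

**Definition 8.** The **form** $|v|$ of a focused value and the **expansion** $[c]$ of a focused command are defined together, by induction on depth.

- We put $|x|=x$ and $|\lambda\vec x.c|=\lambda\vec x.[c]$, up to renaming of $\vec x$. The form of an end is obtained by replacing its values by their forms. The **key** of a call $f(\vec v)\{\dots\}_{i\le k}$ is $f(|\vec v|)$, and its arity is $k$.
- An **event** $(\kappa,i,\vec y)$ consists of a key, an index $i$ at most its arity, and variables $\vec y:\Theta_i$, which the event binds.
- A **diagram** is a finite multiset of events together with the form of an end, up to renaming of bound variables. The bound variables are distinct. The events can be listed so that the only bound variables mentioned by a key are those of earlier events.
- An event is **idle** if its index is $1$ and none of its bound variables is mentioned by a key or by the end. A diagram without idle events is **reduced**.
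- We put $\operatorname{red}d=d$ if $d$ is reduced. For an idle event we put
$$\operatorname{red}\big(d+(\kappa,1,\vec y_1)\big)=\operatorname{red}d-\sum_{i\ge2}\operatorname{red}\big(d+(\kappa,i,\vec y_i)\big),$$
with fresh $\vec y_i$, in the rational vector space whose basis is the set of diagrams.
- Each path $p$ from the root of $c$ to an end gives a diagram $d_p$. If $p$ contains $n_p$ flips, we put
$$[c]=\sum_p2^{-n_p}\operatorname{red}d_p.$$

An object **mentions** the variables that occur free in it. A linear combination mentions those of its diagrams with non-zero coefficient.

The map $\operatorname{red}$ is well defined by induction on the number of events of index $1$. Indeed, of two idle events, each stays idle when the other is deleted or given a new index, and expanding both gives the same sum in either order. All these constructions are computable and commute with injective renamings.

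Call a linear map $\varphi$ on diagrams **additive** if

$$\varphi(d)=\sum_i\varphi\big(d+(\kappa,i,\vec y_i)\big)\qquad(\vec y_i\text{ fresh}).\tag{1}$$

The map $\operatorname{red}$ is additive. An additive map satisfies $\varphi(\operatorname{red}d)=\varphi(d)$, and for this it is enough that (1) hold at the steps of the computation of $\operatorname{red}d$.

When calls bind no variables, $[c]$ is the polynomial giving the law of $c$, with the first probability of each key replaced by one minus the others. The rest of the paper establishes the following.

**Theorem 9.** *For focused commands with the same context and type, the conditions $c\simeq c'$, $c\approx c'$ and $[c]=[c']$ are equivalent.*

## 4 A correspondence between expansions, equations and models

### 4.1 Equal expansions give provable equalities

**Proposition 10.** *Let $c,c'$ be focused commands of type $C$ in a context $\Gamma$, of depth at most $n$.*

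1. *If $[c]=[c']$, then $c\simeq c'$.*
2. *There is a focused command $c^\circ$ of depth at most $n$ such that $[c^\circ]=[c]$ and all its free variables are mentioned by $[c]$.*

We argue by induction on $n$. The induction hypothesis applies to the bodies of the values in $c$ and $c'$. So every key or end form of these commands has a **representative** whose free variables are exactly those that it mentions. Moreover, values of depth at most $n$ with the same form are provably equal. We therefore use keys and end forms as terms, by means of representatives.

**Constructing a common experiment.** Let $B\ge1$ bound the number of calls and flips on any path of $c$ or $c'$. Let $\mathcal K$ be the set of injective renamings of their keys.

The variables of $\Gamma$ have **level** $0$. For $\ell=1,\dots,B$ in turn, consider each $\kappa\in\mathcal K$ whose variables all have a level, the greatest being $\ell-1$. Create $B$ **addresses** $(\kappa,1),\dots,(\kappa,B)$ of level $\ell$. For each such address $a$ and each index $i$, create a list $\vec y_{a,i}:\Theta_i$ of new variables of level $\ell$. If there is a coin, add $B$ coin addresses, of arity two and with no variables. There are finitely many addresses in all.

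A **state** $\alpha$ is a partial assignment of indices to addresses. Its context $\Gamma_\alpha$ consists of $\Gamma$ and the lists $\vec y_{a,\alpha(a)}$. An unassigned address is **available** if it is a coin address or if the variables of its key lie in $\Gamma_\alpha$. An **outcome** is a state reached from the empty one by assigning available addresses until none is left. Let $\Omega$ be the set of outcomes.

Consider a family $t=(t_\omega)_{\omega\in\Omega}$ of computations of one type, with $t_\omega$ in context $\Gamma_\omega$. A **schedule** for $t$ repeatedly chooses an available address $a$, performs its call or flip, and binds $\vec y_{a,i}$ in branch $i$. When it reaches an outcome $\omega$, it continues as $t_\omega$. The choices may depend on the branch. Every outcome is reached by exactly one branch.

**Lemma 11.** *All schedules for $t$ are provably equal.*

*Proof.* We prove this for schedules starting from any given state, by induction on the number of unassigned addresses. First, if $a$ is available, then every schedule is equal to one that begins with $a$. This follows by induction on the tree. If the schedule begins with $b\ne a$, then $a$ is still available in each subtree, so we may assume that each subtree begins with $a$. The key of $a$ mentions no variable bound by $b$, so (Com) exchanges the two.

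Two schedules may thus be assumed to begin with the same address, and the induction hypothesis applies to their branches. $\square$

We write $\langle t\rangle$ for the class of these schedules modulo $\simeq$.

**Constructing symmetries.** For two addresses $(\kappa,p)$ and $(\kappa,q)$, define a **swap** $s$ by induction on levels. It exchanges these two addresses, and sends any other address $(\lambda,r)$ to $(s\lambda,r)$. It fixes $\Gamma$ and the coin addresses, and it sends $\vec y_{a,i}$ to $\vec y_{sa,i}$.

A swap is an involution that preserves levels. It fixes everything below the level of $(\kappa,p)$, and all other addresses of that level. It acts on outcomes by $(s\omega)(sa)=\omega(a)$.

A **reversal** changes the index of one coin address in every outcome, and fixes all variables. Let $W$ be the group generated by swaps and reversals. It acts on families by $(\pi t)_{\pi\omega}=\pi(t_\omega)$.

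The next lemma is the only place where (Pick) is used.

**Lemma 12.** *Let $\pi\in W$, and let $E\subseteq\Omega$ satisfy $\pi E=E$. If $t'$ agrees with $\pi t$ on $E$ and with $t$ outside $E$, then $\langle t'\rangle=\langle t\rangle$.*

*Proof.* First let $E=\Omega$. It is enough to treat generators. Renaming the bound variables of a schedule for $t$ along a swap $s$ gives a schedule for $st$. For a reversal, apply (Fair) at each node with that coin address.

Now let $E$ be proper and non-empty. Write $\vec y_\omega:\Theta_\omega$ for the list of variables bound in $\omega$. Consider the family $g_\omega=\mathsf{return}\,\iota_\omega\vec y_\omega$, of type

$${\uparrow}\Big(\sum_{\omega\in E}\Theta_\omega+\sum_{\omega\notin E}\Theta_\omega\Big).$$

Let $g'$ agree with $\pi g$ on $E$ and with $g$ elsewhere. Since $\pi E=E$, each of the families $g$, $\pi g$ and $g'$ returns into the left summand exactly on $E$. Therefore

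$$\langle g'\rangle^1=\langle\pi g\rangle^1=\langle g\rangle^1\qquad\text{and}\qquad\langle g'\rangle^2=\langle g\rangle^2.$$

By Proposition 4, $\langle g'\rangle=\langle g\rangle$. Sequencing with the case analysis $\iota_\omega\vec y_\omega\mapsto t_\omega$ turns $g$ into $t$ and $g'$ into $t'$. $\square$

Let $d$ be a diagram whose free variables lie in $\Gamma$. A **placement** of $d$ is an injection of its events into the non-coin addresses, subject to one condition. After the variables of each event $(\kappa,i,\vec y)$ placed at $a$ are renamed to $\vec y_{a,i}$, the key of each event must be the key of its address. A placement determines a state. A diagram with at most $B$ events and with keys in $\mathcal K$ has a placement.

**Lemma 13.** *Two placements of a diagram differ by a product of swaps.*

*Proof.* The level at which an event is placed is determined by the dependencies in the diagram. Suppose that the two placements agree below level $\ell$. They then send each event of level $\ell$ to addresses with the same key. Permuting the copies of each key, by swaps of level $\ell$, makes them agree at level $\ell$ and leaves lower levels unchanged. $\square$

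**Comparing tables.** A **table** is a family $k=(k_\omega)$ of renamings of end forms of $c$ and $c'$. Let $\operatorname{dg}(\omega,e)$ be the diagram with end $e$ and with one event for each non-coin address assigned by $\omega$. Put

$$\|k\|=\sum_{\omega\in\Omega}\operatorname{dg}(\omega,k_\omega),$$

without any reduction. Note that $\operatorname{dg}(\pi\omega,\pi e)=\operatorname{dg}(\omega,e)$ for $\pi\in W$.

**Lemma 14.** *If $\|k\|=\|k'\|$, then $\langle k\rangle=\langle k'\rangle$.*

*Proof.* An equality $\operatorname{dg}(\omega,e)=\operatorname{dg}(\omega',e')$ gives two placements of one diagram. By Lemma 13, and by reversals for the coins, some $\pi\in W$ then satisfies $\pi\omega=\omega'$ and $\pi e=e'$. So the diagrams of $k'$ are obtained from those of $k$ by a permutation of $\Omega$ that preserves each $W$-orbit.

Every such permutation is a product of transpositions $(\omega\ \ s\omega)$, where $s$ is a swap or a reversal. Lemma 12, with $E=\{\omega,s\omega\}$, exchanges the diagrams at these two outcomes without changing $\langle k\rangle$. We may therefore assume that $\operatorname{dg}(\omega,k_\omega)=\operatorname{dg}(\omega,k'_\omega)$ for all $\omega$.

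For each $\omega$, some $\pi\in W$ now fixes $\omega$ and sends $k_\omega$ to $k'_\omega$. Apply Lemma 12 with $E=\{\omega\}$, one outcome at a time. $\square$

*Proof of Proposition 10(1).* Let $d$ be a diagram with at most $B$ events, keys in $\mathcal K$ and free variables in $\Gamma$. Choose a placement, and let $e$ be the renamed end. Put

$$\operatorname{sat}d=\sum_\omega\operatorname{dg}(\omega,e),$$

where $\omega$ ranges over the outcomes extending the placement. By Lemma 13, this does not depend on the placement.

If one more event is placed, the outcomes are partitioned according to its index. So $\operatorname{sat}$ satisfies (1) on these diagrams. Consequently $\operatorname{sat}(\operatorname{red}d_p)=\operatorname{sat}d_p$ for each path $p$ of $c$ or $c'$.

Along each path of $c$, give the $r$-th call with key $\kappa$ the address $(\kappa,r)$, renaming its bound variables accordingly. Give the $r$-th flip the $r$-th coin address. Then use (Dis) to insert, before each end, the calls and flips still needed to reach an outcome. This turns $c$ into a schedule for a table $k$.

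A path with $n_p$ flips fixes $n_p$ coins, and $\operatorname{dg}$ ignores coins. Hence

$$\|k\|=\sum_p2^{-n_p}\operatorname{sat}d_p=\operatorname{sat}[c].$$

In the same way, $c'$ is equal to a schedule for a table $k'$ with $\|k'\|=\operatorname{sat}[c']$. Lemma 14 concludes. $\square$

*Proof of Proposition 10(2).* Let $Z$ be the set of variables of $\Gamma$ not mentioned by $[c]$. In a diagram, call a variable **tainted** if it lies in $Z$ or is bound by a tainted event. Call an event or an end tainted if its key or form mentions a tainted variable.

Let $\varphi(d)$ be the product of the inverse arities of the events of $d$ if its end is tainted, and $0$ otherwise. This map is additive, so

$$\sum_p2^{-n_p}\varphi(d_p)=\varphi([c])=0.$$

All terms of the sum are non-negative. Hence no path of $c$ has a tainted end.

Construct $c^\circ$ by replacing each tainted call with its first branch, and using representatives for the other calls and for the ends. No tainted variable occurs in the result.

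Define $\psi(d)=0$ if $d$ has a tainted end, or a tainted event of index other than $1$. Otherwise, let $\psi(d)$ be $\operatorname{red}$ of the diagram obtained by deleting the tainted events. This map is additive. For an untainted key, this follows from the additivity of $\operatorname{red}$. For a tainted key, only the term $i=1$ of (1) survives. Moreover, $\psi$ fixes the reduced diagrams that do not mention $Z$. Therefore

$$[c^\circ]=\sum_p2^{-n_p}\psi(d_p)=\psi([c])=[c].\qquad\square$$

### 4.2 Different expansions are separated in a generic model

**Constructing the model.** Fix finitely many types, including all those occurring in the terms under consideration, and let $r\geq1$ bound the lengths of their lists. The model depends on an integer $M$.

Let $J=J_0\sqcup J_1$, where both parts have $M$ elements. For each type $L$, choose variables $z^L_{j,p}$ with $j\in J$ and $1\le p\le r$. We call them **names**, and call $j$ the **label** of such a name. Write $\vec z_{j,\Theta}$ for the list of type $\Theta$ whose $p$-th entry has subscript $(j,p)$.

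Let $H$ be the set of hereditarily finite sets over the real numbers and the names. It has the cardinality of the continuum. It contains the tuples, finite tables and finite distributions formed from its elements. Put $R=\mathcal DH$. We interpret $X$ by the set of names of type $X$, each $Y$ by $R$, and $\lozenge A$ by $(A\to R)\to R$.

Consider all triples $(\xi,i,j)$, where $\xi=(f,\dots)\in H$ is a tuple headed by a name $f:\Theta\Rightarrow{\uparrow}\sum_{i\le k}\Theta_i$, and where $i\le k$ and $j\in J_1$. Choose real numbers $\theta(\xi,i,j)\in(0,1/kM)$ that are algebraically independent over $\mathbb Q$. This is possible by rescaling the elements of a transcendence basis of $\mathbb R$. Put

$$w(\xi,i,j)=\begin{cases}\theta(\xi,i,j)&\text{if }j\in J_1,\\[2pt]\frac1M\big(1-\sum_{i',j'}\theta(\xi,i',j')\big)&\text{if }j\in J_0\text{ and }i=1,\\[2pt]0&\text{otherwise.}\end{cases}$$

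For each $\xi$, these numbers form a probability distribution on the pairs $(i,j)$.

By induction on types, we define an element $\operatorname{gen}z\in[\![L]\!]$ for each name $z:L$, a map $\operatorname{code}:[\![L]\!]\to H$, and an affine map $\operatorname{run}:[\![C]\!]\to R$. At an atom $X$, both $\operatorname{gen}$ and $\operatorname{code}$ are the identity. They act componentwise on lists, and $\operatorname{code}(\iota_i\vec a)=(i,\operatorname{code}\vec a)$. Further,

$$\operatorname{code}F=\big(\vec z\mapsto\operatorname{run}F(\operatorname{gen}\vec z)\big),$$

$$\operatorname{run}_Y=\mathrm{id},\qquad\operatorname{run}_{{\uparrow}P}=\mathcal D(\operatorname{code}),\qquad\operatorname{run}_{\lozenge P}G=G(a\mapsto\delta_{\operatorname{code}a}).$$

For a name $f:\Theta\Rightarrow C$, put $\xi=(f,\operatorname{code}\vec a)$. We define $(\operatorname{gen}f)(\vec a)$ according to $C$.

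- If $C={\uparrow}\sum_i\Theta_i$, it is $\sum_{i,j}w(\xi,i,j)\,\delta_{\iota_i\operatorname{gen}\vec z_{j,\Theta_i}}$.
- If $C=Y$, it is $\delta_\xi$.
- If $C=\lozenge\sum_i\Theta_i$, it is $K\mapsto\delta_{(f,\operatorname{code}\vec a,K_1,\dots,K_k)}$, where $K_i$ is the table $\vec z\mapsto K(\iota_i\operatorname{gen}\vec z)$.

Terms whose free variables are names are interpreted in the environment $\operatorname{gen}$. For a key or an end, write $\hat\kappa$ or $\hat e$ for its symbol followed by the codes of its values. The definitions give $\operatorname{run}[\![e]\!]=\delta_{\hat e}$ for all three kinds of end.

**Computing the interpretation.** Let $d$ be a diagram whose free variables are names, and let $h$ be a map from its events to $J$. Replace the variables bound by each event $\epsilon=(\kappa_\epsilon,i_\epsilon,\vec y)$ with $\vec z_{h(\epsilon),\Theta_{i_\epsilon}}$. Write $\hat\kappa_\epsilon^h$ and $\hat e^h$ for the resulting codes. By Proposition 10 and soundness, they do not depend on the choice of representatives. Put

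$$\mu(d)=\sum_h\ \prod_\epsilon w\big(\hat\kappa_\epsilon^h,i_\epsilon,h(\epsilon)\big)\cdot\delta_{\hat e^h}.$$

By induction on the tree, $\operatorname{run}[\![c]\!]=\sum_p2^{-n_p}\mu(d_p)$. The map $\mu$ is additive, since the weights of each key sum to one. Therefore

$$\operatorname{run}[\![c]\!]=\mu([c]).\tag{2}$$

An **instance** of a term is obtained by an injective renaming of its free variables to names.

**Proposition 15.** *Fix a finite set of focused values and commands. For all sufficiently large $M$, the following hold for instances of its members that have the same type:*

1. *if $|v|\ne|v'|$, then $\operatorname{code}[\![v]\!]\ne\operatorname{code}[\![v']\!]$;*
2. *if $[c]\ne[c']$, then $\operatorname{run}[\![c]\!]\ne\operatorname{run}[\![c']\!]$.*

*Proof.* We use induction on depth. Up to a permutation of variables, there are only finitely many pairs of instances. It is therefore enough to give, for each pair, a bound on $M$ that does not depend on the names chosen.

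Statement 1 is clear for variables. For abstractions $\lambda\vec x.c$ and $\lambda\vec x.c'$ with different forms, choose distinct names $\vec z$ that are free in neither. The two bodies, instantiated at $\vec z$, have different expansions. By statement 2 at lower depth, the two codes differ at $\vec z$.

For statement 2, put $\Delta=[c]-[c']\ne0$, and let $q$ bound the number of free names of $c$ and $c'$. We may assume statement 1 for the values in representatives of the keys and ends of $\Delta$. Call a map $h$ from events to $J$ **clean** if it is injective and avoids the labels of the free names. A clean map sends these values to instances. So, under clean maps, equal codes come from equal keys or equal end forms.

Choose a diagram $b$ of $\Delta$ with the greatest number $p$ of events, and a clean map $h_0$ from its events to $J_1$. Let $e_0$ be the code of the resulting end, and put

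$$m=\prod_{\epsilon\in b}\theta\big(\hat\kappa_\epsilon^{h_0},i_\epsilon,h_0(\epsilon)\big).$$

The number $\mu(\Delta)(e_0)$ is a rational polynomial in the numbers $\theta$. By algebraic independence and (2), it is enough to show that the coefficient of the monomial $m$ is non-zero.

Consider a diagram $d$ of $\Delta$ and a map $h$ that contribute to this coefficient. Each factor $w$ has degree at most one. So $d$ has exactly $p$ events, and each of them supplies one of the $p$ distinct variables of $m$.

*Clean maps.* If $h$ is clean, then the instantiated keys and end of $d$ are those of $b$ under $h_0$. Suppose that $h(\epsilon)\in J_0$ for some event $\epsilon$. Its index must be $1$. Since $d$ is reduced, some variable bound by $\epsilon$ is mentioned by a key or by the end. That key or end then mentions a name whose label lies in $J_0$ and is not the label of a free name. No key or end of $b$ under $h_0$ mentions such a name, a contradiction.

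Thus $h$ takes its values in $J_1$, and each event supplies its own key, index and label. It follows that $d=b$. The total contribution of clean maps is therefore the coefficient of $b$ in $\Delta$, multiplied by a positive integer.

*Other maps.* The events sent to $J_1$ have distinct labels that avoid the free names, because these labels occur in $m$. So some event sent to $J_0$ shares its label with another event or with a free name.

For a given $d$, there are at most $2^p$ choices for the set $A$ of events sent to $J_0$, and at most $p!$ ways to match the events with the variables of $m$. These choices determine $h$ outside $A$. On $A$, there are at most $p(p+q)M^{|A|-1}$ choices that are not clean, and each contributes at most $M^{-|A|}$ in absolute value.

The total contribution of these maps is thus at most

$$\frac{2^p\,p!\,p(p+q)}{M}\sum_d|\Delta_d|$$

in absolute value, where $\Delta_d$ is the coefficient of $d$ in $\Delta$. For large $M$, this is smaller than $|\Delta_b|$. $\square$

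### 4.3 Correspondence theorem

*Proof of Theorem 9.* Soundness shows that $c\simeq c'$ implies $c\approx c'$. After the context is renamed injectively to names, Proposition 15 shows that $c\approx c'$ implies $[c]=[c']$. Proposition 10 shows that $[c]=[c']$ implies $c\simeq c'$. $\square$

*Proof of Theorem 3.* By Section 3.1 and Theorem 9, the relations $\approx$ and $\simeq$ coincide in each of the two calculi. With a coin, (Pick) is redundant by Proposition 5. Without a coin, it is necessary by Proposition 6.

If there is neither a coin nor a sum in the context or type, then every key has arity one. The set $\Omega$ is then a singleton, so Lemma 12 is only used with $E=\Omega$, which does not require (Pick).

To decide $\approx$, find focused forms by enumerating derivations from the basic equations, and compare their expansions. The separating model is the one of Section 4.2. $\square$

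**Remark 16.** Both restrictions on the calculus are used in the proof. The empty type would allow calls with no first branch, and would make the equality of keys depend on which types are inhabited. Linear variables would prevent us from inserting the extra calls of the common experiment. We leave both extensions open.

## A Focused normal forms for $\mathbf{LJ}_p^\lozenge$

We prove Proposition 7 by the usual reducibility argument. Related proofs are given by Abel and Sattler (2019) and by Mangel, Melliès and Munch-Maccagnoni (2026b). In this appendix, equality refers to the basic equations, and contexts consist of types $L$.

We define **good** terms by induction on arbitrary types.

- A value of type $X$ is good if it equals a variable, and a value of type $1$ is always good. A value of product or sum type is good if it equals a pair or an injection of good values. A value of type ${\downarrow}N$ is good if forcing it gives a good computation.
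- A computation of type $P\to N$ is good if it sends good values to good computations in every extension of the context. One of type $N\mathbin{\&}N'$ is good if its projections are, and one of type $\top$ is always good.
- At the types $Y$, ${\uparrow}P$ and $\lozenge P$, the good computations form the least family that is closed under equality and under the following rules. The terms $\mathsf{return}\,V$ and $\mathsf{pure}\,V$ are good when $V$ is. A focused end of type $Y$ is good. A flip with good branches is good. Finally, a variable applied to focused values and sequenced, by $\leftarrow$ or $\Leftarrow$, with a case analysis is good when its branches are.

Goodness is stable under weakening. By simultaneous induction on the types $L$ and $C$, we obtain two facts.

1. *Good terms of these types are equal to focused ones.* At $C$, use induction on the derivation of goodness. At $\Theta\Rightarrow C$, apply the term to fresh variables, which are good by fact 2 at smaller types.
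2. *Variables of type $L$ are good.* Good arguments are equal to focused values by fact 1 at smaller types. If the result type is ${\uparrow}P$ or $\lozenge P$, the $\eta$ laws follow the application by a case analysis that returns its bound variables, and these are good by induction.

Next, suppose that $t:{\uparrow}P$ is good, and that $u[V/x]$ is good for every good $V$ in every extension of the context. Then $x\leftarrow t;\,u$ is good. When $u$ has type $Y$, ${\uparrow}Q$ or $\lozenge Q$, this follows by induction on the goodness of $t$, using the unit and associativity laws. At other types, first move applications and projections inside the sequencing. The same induction treats $x\Leftarrow t;\,u$, using also the commutation of $\Leftarrow$ with $\leftarrow$.

Induction on typing derivations now shows that substituting good values for the variables of any term gives a good term. Sequencing has just been treated, $\mathsf{flip}$ equals a flip between two returns, and the other cases follow from the $\beta$ laws. By fact 2 the identity substitution is good, and fact 1 then gives the focused form. $\square$
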